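\documentclass[prl,amsmath,amssymb,preprint]{revtex4}
\usepackage{bm}
\newcommand{\z}{\hat{\bf z}}
\newcommand{\n}{\hat{\bf n}}
\newcommand{\w}{{\bf w}}
\newcommand{\uu}{{\bf u}}
\newcommand{\et}{\bm{\eta}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\dv}{\mathop{\rm div}}
\newcommand{\curl}{\mathop{\rm curl}}
\newcommand{\cof}{\mathop{\rm cof}}
\begin{document}

\title{Magnon BEC without Catastrophic Relaxation: exact results for $^3$He-B}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coherent spin precession in superfluid $^3$He-B is a Bose-Einstein condensate
(BEC) of magnons. In the usual description the magnon number is only
approximately conserved, and the condensate at large tipping angle survives only
while dissipation suppresses its parametric decay. We show that in an axially
symmetric cell the full dissipationless Leggett equations have an exactly
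conserved magnon number. Without wall energies, homogeneous precession at
frequency $\omega$ is a ground state at this fixed number if and only if the
radius of the cell does not exceed $c_l/\omega$, where $c_l$ is the smaller
spin-wave velocity. Below this radius the precession is nonlinearly stable.
Stable precessing states also exist, under a more restrictive bound, when wall
energies and field gradients are included. In the unbounded liquid the same
homogeneous precession is linearly unstable for every magnetic field and every
nonzero anisotropy $c_t>c_l$ of the spin-wave velocities. No expansion in the
spin-orbit interaction or in the anisotropy is used.
\end{abstract}

\maketitle

\section{Introduction}

A condensate of atoms is stable because it has the lowest energy among all states
with the same number of atoms, and this number cannot change. For a condensate of
quasiparticles both statements require justification. The best studied example is
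the Homogeneously Precessing Domain (HPD) in $^3$He-B \cite{HPDexp,HPDtheory}.
Bunkov and Volovik \cite{primer} describe it as a BEC of magnons, with the
precession frequency $\omega$ as the chemical potential. Their Ginzburg-Landau
functional is obtained by averaging over the fast precession, which requires the
Leggett frequency $\Omega$ to be small compared with the Larmor frequency
$\omega_L$. They list three conditions for a stable condensate: positive
compressibility, positive superfluid density, and the absence of parametric
decay. The last one cannot be decided by the averaged functional.

\subsection{Catastrophic relaxation}

In experiment the third condition fails below about $0.4\,T_c$, where the HPD
abruptly decays \cite{CatExp}. This is attributed to the Suhl instability
\cite{Suhl}, the creation of pairs of spin waves by the precession. Two couplings
are known. One comes from the texture imposed by the walls \cite{BLV}. The other
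acts in bulk and needs both the spin-orbit interaction and the anisotropy of the
spin-wave velocity. Surovtsev and Fomin \cite{SF} calculated its increments to
first order in the anisotropy and in $\Omega^2/\omega_L^2$. In these theories the
precession is stable only while the damping of spin waves exceeds the increment
(see also the review \cite{Sonin}). A higher field lowers the threshold
temperature \cite{GellerLee}, but the damping vanishes exponentially as
$T\to0$, so the threshold remains.

\subsection{Exact conservation vs parametric decay}

Here we show that the HPD can be stable with no damping at all. We use the Leggett
equations without averaging, for any ratio $\Omega/\omega_L$ and any spin-wave
velocities $c_t>c_l>0$. By homogeneous precession we mean the HPD and the
Brinkman-Smith mode \cite{BS}, specified in Eqs.~\eqref{BSstate} and
\eqref{HPDstate} below. There are three results.

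i. Consider a cylinder of radius $a$ parallel to a uniform field, with no wall
energy. Homogeneous precession is a global minimum of the energy at a fixed,
exactly conserved magnon number if
\begin{equation}
\omega a\le c_l~,
\label{criterion}
\end{equation}
and otherwise it is not even a local minimum. For $\omega a<c_l$ it is stable,
apart from the drift of its phase, against small three-dimensional perturbations
in the nonlinear dynamics. The length of the cylinder is arbitrary.

ii. In the unbounded liquid homogeneous precession always has exponentially
growing modes. No choice of field or tipping angle removes the instability.

iii. With axially symmetric wall energies and a nonuniform field, a stable set of
rigidly precessing ground states exists for $\omega a<v$, where the velocity $v$
is given in Eq.~\eqref{vdef}. Condition \eqref{nonstatic} guarantees that these
states are not static.

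Several ingredients come from earlier work. The uniform solutions, and the
conservation of $S_z-{\bf S}\cdot R\z$ for uniform motion, are known
\cite{BS,HPDtheory,SF,Zavjalov}. Deducing stability from a conserved combination
of energy and charge is a standard method \cite{GSS}. Conditions of the type
``rotation slower than the waves'' occur for black holes in a confining geometry
\cite{HR,Green}, for rotating waves of a scalar field \cite{KW}, and for a
rotating time crystal \cite{ring}. Their violation creates an ergoregion with
excitations of negative energy \cite{Friedman,CV}. The new point is that such a
condition governs the HPD, although neither the liquid nor the vessel rotates,
and that it is sharp for configurations of arbitrary amplitude. The proof of (ii)
extends the argument of Ince \cite{Ince} for the Mathieu equation to three coupled
modes.

\section{Magnon number as total angular momentum}

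\subsection{Leggett dynamics}

We set $\chi/\gamma^2=\hbar=1$, where $\chi$ is the susceptibility and $\gamma$
the gyromagnetic ratio. The field is along $\z$, with $\omega_L\ge0$, and
$\Omega>0$. The order parameter is a rotation matrix $R$ with axis $\n$ and angle
$\theta$ \cite{VW}. Let $[\uu]$ be the matrix of the operation $\uu\times$, and
let $Z(\psi)=e^{\psi[\z]}$. For any coordinate, including time, define $\w_j$ by
$\partial_jR=[\w_j]R$. In Cartesian coordinates we write
$|\w|^2=\sum_{j=1}^3|\w_j|^2=\frac12|\nabla R|^2$.

The Leggett equations follow from the Lagrangian
\begin{equation}
L=\int d^3r\left(\tfrac12|\w_t+\omega_L\z|^2-F_{\rm so}-F_\nabla\right),
\label{Lagr}
\end{equation}
with the spin-orbit and gradient energies \cite{VW,Thuneberg}
\begin{eqnarray}
F_{\rm so}&=&\tfrac{2}{15}\Omega^2\left(\tr R-\tfrac12\right)^2
=\tfrac{8}{15}\Omega^2\left(\cos\theta+\tfrac14\right)^2,
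\\
F_\nabla&=&\tfrac12c_l^2|\w|^2+\tfrac12\kappa\,|\dv R|^2~,\qquad
\kappa=c_t^2-c_l^2>0~.
\end{eqnarray}
Here $(\dv R)_\alpha=\partial_iR_{\alpha i}$. For $R=R_0e^{[\uu]}$ with constant
$R_0$ and small $\uu$, one has
$2F_\nabla=c_l^2|\nabla\uu|^2+\kappa|\curl\uu|^2$. Thus $c_l$ and $c_t$ are the
velocities of longitudinal and transverse spin waves. In the notation of
Ref.~\cite{SF}, $c_t=c_\parallel$ and $c_l^2=2c_\perp^2-c_\parallel^2$, so that
$c_t^2\approx2c_l^2$ in $^3$He-B.

The spin density is ${\bf S}=\w_t+\omega_L\z$, and the conserved energy is
\begin{equation}
E=\int d^3r\left(\tfrac12|{\bf S}-\omega_L\z|^2+F_{\rm so}+F_\nabla\right).
\end{equation}
The boundary conditions are the natural ones for \eqref{Lagr}: no spin current
crosses the wall. The field is uniform and the walls have no energy until we turn
to result (iii).

\subsection{Conserved magnon number}

A joint rotation of the spin and orbital indices about $\z$ preserves
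$F_{\rm so}$, but not the term with $\kappa$. That term is invariant if the
coordinates are rotated too:
\begin{equation}
(g_\psi R)({\bf r})=Z(\psi)\,R\big(Z(-\psi){\bf r}\big)\,Z(-\psi)~.
\label{symmetry}
\end{equation}
In an axially symmetric cell this is an exact $U(1)$ symmetry of \eqref{Lagr}. In
cylindrical coordinates $(r,\phi,z)$ its generator is $\delta R=-[\et]R$, and
Noether's theorem gives the conserved quantity
\begin{equation}
{\cal N}=\int d^3r~{\bf S}\cdot\et~,\qquad \et=R\z-\z+\w_\phi~.
\label{N}
\end{equation}
This is the total angular momentum with reversed sign. For uniform precession
with ${\bf S}$ along $R\z$ its density is $|{\bf S}|-S_z$, the magnon density of
Ref.~\cite{primer}. The term with $\w_\phi$ adds the angular momentum of spin
waves that circulate about the axis.

\subsection{Exact free energy functional}

For a chemical potential $\omega>0$, completing the square gives
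\begin{eqnarray}
E-\omega{\cal N}&=&\tfrac12\int d^3r\,|{\bf S}-\omega_L\z-\omega\et|^2+W[R]~,
\label{square}
\\
W[R]&=&\int d^3r\left(F_{\rm so}+F_\nabla-\omega\omega_L\,\z\cdot\et
-\tfrac12\omega^2|\et|^2\right).
\label{W0}
\end{eqnarray}
In the frame rotating with $g_{-\omega t}$, the Lagrangian of a configuration at
rest is $-W$ plus a constant. Every critical point $R$ of $W$ therefore gives a
solution $g_{-\omega t}R$, with ${\bf S}=\omega_L\z+\omega\et$.

Put $\Delta=\omega-\omega_L$. Inserting $\et$ in \eqref{W0} one finds
\begin{equation}
W[R]=\int d^3r\left(V(R)+F_\nabla-\tfrac12\omega^2|\w_\phi|^2
+\omega{\cal A}_\phi\right),
\label{W}
\end{equation}
where
\begin{equation}
V=F_{\rm so}+\omega\Delta\,(R_{zz}-1)~,\qquad
{\cal A}_j=(\Delta\,\z-\omega R\z)\cdot\w_j~.
\end{equation}
The functional $W$ takes the place of the averaged Ginzburg-Landau functional.

\subsection{States of homogeneous precession}

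Let $0\le\omega\Delta<\frac45\Omega^2$. Since
$R_{zz}=\cos\theta+n_z^2(1-\cos\theta)$,
\begin{eqnarray}
V-V_{\min}&=&\omega\Delta\,n_z^2(1-\cos\theta)
+\tfrac{8}{15}\Omega^2(\cos\theta-\cos\theta_0)^2~,
\label{V}
\\
\cos\theta_0&=&-\frac14-\frac{15\,\omega\Delta}{16\,\Omega^2}~.
\end{eqnarray}
A constant $R_0$ which minimizes $V$ is a critical point of $W$, because the
first variation of ${\cal A}_\phi$ is a total derivative in $\phi$. There are two
families of such states that precess:
\begin{eqnarray}
\text{Brinkman-Smith mode:}&&\Delta=0,\quad\theta=\theta_0,\quad n_z^2<1~;
\label{BSstate}
\\
\text{HPD:}&&0<\omega\Delta<\tfrac45\Omega^2,\quad\theta=\theta_0,\quad n_z=0~.
\label{HPDstate}
\end{eqnarray}
In both, ${\bf S}=\omega R\z-\Delta\z$, the azimuth of $\n$ is the phase of the
condensate, and the magnon density is $n=(\omega+\Delta)(1-R_{zz})$. The first
family covers $0<n\le\frac54\omega_L$. For the HPD
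\begin{equation}
n=\frac54\,(2\omega-\omega_L)
\left(1+\frac34\,\frac{\omega(\omega-\omega_L)}{\Omega^2}\right).
\label{EOS}
\end{equation}
In high fields this reduces to the equation of state of Ref.~\cite{primer}. In
all fields $dn/d\omega>0$.

\section{Magnon BEC in a narrow cell}

Let the cell be a bounded connected region with Lipschitz boundary, whose
horizontal sections are discs centered on the axis. Let $a$ be the largest radius
of these discs. A cylinder and a sphere are examples.

\subsection{Lower bound for the free energy}

The last two terms in \eqref{W} can be negative. We show that for every smooth
$R$, and for $|\Delta|\le\omega$, they obey on each disc of radius $\rho\le a$
\begin{equation}
\int d^2r\left(\tfrac12\omega^2|\w_\phi|^2-\omega{\cal A}_\phi\right)
\le\tfrac12\omega^2\rho^2\int d^2r\,|\w|^2~.
\label{key}
\end{equation}
The first term alone already requires the constant on the right. The content of
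\eqref{key} is that the term linear in gradients does not increase it.

Equality of the mixed derivatives of $R$ gives
$\partial_r\w_\phi-\partial_\phi\w_r=\w_r\times\w_\phi$. Together with
$\partial_j(R\z)=\w_j\times R\z$ this yields
\begin{equation}
\partial_r{\cal A}_\phi-\partial_\phi{\cal A}_r
=(\Delta\,\z+\omega R\z)\cdot(\w_r\times\w_\phi)~.
\end{equation}
The circulation $\Gamma(r)=\oint{\cal A}_\phi\,d\phi$ vanishes at $r=0$. Hence
$\int_0^\rho r\Gamma\,dr=\frac12\int_0^\rho(\rho^2-r^2)\Gamma'\,dr$. With
$\w_\perp=\w_\phi/r$ this reads
\begin{equation}
\int d^2r\,{\cal A}_\phi=\tfrac12\int d^2r\,(\rho^2-r^2)\,
(\Delta\,\z+\omega R\z)\cdot(\w_r\times\w_\perp)~.
\end{equation}
Now use $|\Delta\,\z+\omega R\z|\le2\omega$ and
$2|\w_r||\w_\perp|\le|\w_r|^2+|\w_\perp|^2$. The left side of \eqref{key} is at
most
\begin{equation}
\tfrac12\omega^2\int d^2r\left[r^2|\w_\perp|^2
+(\rho^2-r^2)\left(|\w_r|^2+|\w_\perp|^2\right)\right].
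\end{equation}
The bracket does not exceed $\rho^2|\w|^2$, which proves \eqref{key}. The
integration by parts involves only expressions bilinear in $R$ and $\nabla R$.
By density it holds for all fields in the Sobolev space $H^1$, that is, for all
states of finite energy.

Let ${\cal E}$ be the excess of $E-\omega{\cal N}$ over its value in the state
\eqref{BSstate} or \eqref{HPDstate}. Equations \eqref{square}, \eqref{W} and
\eqref{key} give the main inequality, valid for any $R({\bf r})$ and
${\bf S}({\bf r})$ of finite energy:
\begin{equation}
{\cal E}\ge\int d^3r\left[\tfrac12|{\bf S}-\omega_L\z-\omega\et|^2
+\tfrac12\left(c_l^2-\omega^2a^2\right)|\w|^2+V(R)-V_{\min}\right].
\label{main}
\end{equation}
For $\omega a\le c_l$ all terms are nonnegative. Homogeneous precession then
minimizes $E-\omega{\cal N}$, and so it minimizes $E$ among all states with the
same ${\cal N}$. For $\omega a<c_l$ every minimizer is uniform and has
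$V=V_{\min}$.

\subsection{Stability and coherence}

Let $\omega a<c_l$, and consider a solution that conserves $E$ and ${\cal N}$.
This includes every smooth solution for as long as it exists; we do not address
global regularity. The right side of \eqref{main} is bounded at all times by the
initial value of ${\cal E}$. Since ${\cal E}$ is continuous, this value is small
when the initial $(R,{\bf S})$ is close to the precessing state in
$H^1\times L^2$.

For the HPD the minima of $V$ form a circle $R_\alpha$, labeled by the phase
$\alpha$. By \eqref{V}, $V-V_{\min}$ is at least a positive constant times the
squared distance from this circle. By the Poincar\'e inequality, the gradient
term bounds the $L^2$ distance of $R$ from its spatial average. This average is
therefore within $O(\sqrt{\cal E})$ of some $R_\alpha$. The first term in
\eqref{main} then controls ${\bf S}$. So there is a phase $\alpha(t)$ for which
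\begin{equation}
\|R(t)-R_{\alpha(t)}\|_{H^1}^2
+\|{\bf S}(t)-{\bf S}_{\alpha(t)}\|_{L^2}^2\le C_0\,{\cal E}~.
\label{stab}
\end{equation}
The constant $C_0$ depends on the cell and the parameters, but not on time. If
${\cal V}$ is the volume of the cell, it follows that
\begin{equation}
\frac1{\cal V}\left|\int d^3r\,(S_x+iS_y)\right|
\ge\omega\sin\theta_0-\sqrt{C_0{\cal E}/{\cal V}}~.
\end{equation}
The induction signal, which measures the off-diagonal order, does not decay.

For the Brinkman-Smith mode the same argument keeps the solution near the sphere
of uniform states with $\theta=\theta_0$. On that sphere
${\cal N}=\frac54\omega_L(1-n_z^2){\cal V}$, so conservation of ${\cal N}$ keeps
the tipping angle near its initial value.

The linearized equations conserve the second variation of ${\cal E}$. By
\eqref{main} it bounds the gradient of the perturbation and its velocity in the
rotating frame. The perturbation thus grows at most linearly in time, and there
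is no Suhl instability.

\subsection{Critical radius}

Now let $\omega a>c_l$. Choose a smooth function $h(r,z)\not\equiv0$ supported
inside the cell in the region $\omega r>c_l$. For an integer $m\ge2$ put
\begin{equation}
R=R_0\exp\left(\epsilon\,h\cos m\phi~[\hat{\bm\phi}]\right).
\end{equation}
The only gradient that grows with $m$ is
$R^T\w_\phi=-\epsilon mh\sin m\phi~\hat{\bm\phi}+O(\epsilon)$. It is
longitudinal, so its growing part drops out of
$\dv R=R\sum_j(R^T\w_j)\times\hat{\bf x}_j$. Therefore
\begin{equation}
W[R]-W[R_0]=\epsilon^2\left[\frac{m^2}{4}\int d^3r\,h^2
\left(\frac{c_l^2}{r^2}-\omega^2\right)+O(m)\right]+O(\epsilon^3)~.
\end{equation}
Fix $m$ so large that the bracket is negative, and take
${\bf S}=\omega_L\z+(\omega+\tau)\et$. At $\tau=0$ the change of ${\cal N}$
linear in $\epsilon$ vanishes on integration over $\phi$. Also
$\partial{\cal N}/\partial\tau=\int d^3r\,|\et|^2>0$. A shift
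$\tau=O(\epsilon^2)$ therefore restores ${\cal N}$, and by \eqref{square} it
costs only $O(\epsilon^4)$. There are thus arbitrarily close states with the same
magnon number and lower energy. This completes the proof of (i).

\section{Magnon BEC in the bulk liquid}

The loss of an energy minimum does not by itself imply dynamical instability. We
now prove that in the unbounded liquid the instability is always present.

\subsection{Linearized equations}

Write $R=Z(-\omega t)\tilde RZ(\omega t)$, without rotating the coordinates. The
Lagrangian density becomes, up to a constant,
\begin{equation}
\tfrac12|\tilde\w_t|^2+\tilde\w_t\cdot(\omega\tilde R\z-\Delta\z)
-V(\tilde R)-F_\nabla~.
\end{equation}
Put $\tilde R=R_0e^{[\uu]}$, with $\n=(n_1,0,n_3)$ and $n_1>0$. To second order,
$\tilde\w_t=R_0(\dot\uu+\frac12\uu\times\dot\uu)$ and
$\tilde R^T\tilde\w_t=\dot\uu-\frac12\uu\times\dot\uu$. Apart from a total
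derivative, the second term is $-\frac12{\bf G}\cdot(\uu\times\dot\uu)$, where
\begin{equation}
{\bf G}=\omega\z+\Delta\,{\bf l}
=(0,~\Delta\sin\theta_0,~\omega+\Delta\cos\theta_0)~,\qquad{\bf l}=R_0^T\z~.
\end{equation}
To expand $V$, use $dF_{\rm so}/d\tr R=-\omega\Delta/2$ at $R_0$, together with
\begin{eqnarray}
\delta\tr\tilde R&=&-2\sin\theta_0\,\n\cdot\uu
+\tfrac12\left[(1-\cos\theta_0)(\n\cdot\uu)^2-(1+\cos\theta_0)|\uu|^2\right],
\nonumber\\
\delta\tilde R_{zz}&=&{\bf l}\cdot(\uu\times\z)
+\tfrac12\left[({\bf l}\cdot\uu)u_z-l_z|\uu|^2\right].
\end{eqnarray}
The result is $V-V_{\min}=\frac12\uu\cdot M\uu$, with
\begin{equation}
M=\tfrac{16}{15}\Omega^2\sin^2\theta_0\,\n\n^T
+\omega\Delta\,\hat{\bf m}\hat{\bf m}^T~,\qquad
\hat{\bf m}=\left(0,~\sin\tfrac{\theta_0}2,~\cos\tfrac{\theta_0}2\right).
\label{M}
\end{equation}
In the HPD $\hat{\bf m}\perp\n$. For both families one has $0\le M\le\Omega^2$
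and $|{\bf G}|\le2\omega$.

The gradient energy is that of the field $Z(-\omega t)\uu$. For a perturbation
$\uu(t)e^{ikx}$ the equation of motion is therefore
\begin{equation}
{\cal L}\uu\equiv-\ddot\uu+{\bf G}\times\dot\uu-M\uu=k^2C(t)\uu~,\qquad
C(t)=c_t^2-\kappa\,{\bf e}(t){\bf e}(t)^T,
\label{Hill}
\end{equation}
where ${\bf e}(t)=(\cos\omega t,\sin\omega t,0)$.

We regard \eqref{Hill} as an eigenvalue problem for $\lambda=k^2$ on functions of
period $2\pi/\omega$. It is self-adjoint with the positive weight $C$, and its
spectrum is discrete. Since $C$ has period $\pi/\omega$, the problem splits into
two classes, containing the even and the odd harmonics of $\omega$. We call an
eigenvalue simple if it has multiplicity one within its class.

\subsection{Simple eigenvalue as the edge of an instability band}

Let $\lambda_0>0$ be simple. Replace $\uu$ by $e^{ipt}\uu$, keeping $\uu$ in the
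same class. An isolated simple eigenvalue of an analytic family of operators is
analytic in the parameter \cite{Kato}, so $\lambda_0$ continues to a holomorphic
function $\lambda(p)$ near $p=0$.

For real $p$ this function is real by self-adjointness, and it is even because
\eqref{Hill} has real coefficients. It is not constant, since at fixed $k$ there
are at most six Floquet multipliers. Hence $\lambda(p)-\lambda_0$ has one sign
for all small real $p\ne0$. By the open mapping theorem, every nearby real
$\lambda$ on the other side of $\lambda_0$ is attained at a nonreal $p$. By
evenness we can choose ${\rm Im}\,p<0$, and the solution grows exponentially.

Each positive simple eigenvalue is thus an end point of an interval of unstable
wave numbers. It remains to show that such eigenvalues exist.

\subsection{Degeneracy of the eigenvalues}

Let ${\bf e}_\pm=(\hat{\bf x}\pm i\hat{\bf y})/\sqrt2$, and expand
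\begin{equation}
\uu=\sum_\nu\uu_\nu e^{i\nu t}~,\qquad
\uu_\nu=x_\nu{\bf e}_-+y_\nu{\bf e}_++z_\nu\z~,
\end{equation}
where $\nu$ runs over one class in steps of $2\omega$. Let the subscripts $x,y,z$
refer to this basis, and $1,2,3$ to the Cartesian one. Equation \eqref{Hill}
becomes
\begin{equation}
(D\uu_\nu)_x=\tfrac12\kappa k^2y_{\nu-2\omega}~,\quad
(D\uu_\nu)_y=\tfrac12\kappa k^2x_{\nu+2\omega}~,\quad
(D\uu_\nu)_z=0~,
\label{chain}
\end{equation}
with $D=c_t^2k^2-\nu^2-i\nu[{\bf G}]+M-\frac12\kappa k^2(1-\z\z^T)$. Put
$A=M_{11}-M_{22}$. The matrix elements that we need are
\begin{eqnarray}
D_{xy}=\frac A2~,&\qquad&D_{xz}=\frac{M_{13}+iM_{23}-i\nu G_2}{\sqrt2}~,
\nonumber\\
D_{zz}=c_t^2k^2+M_{33}-\nu^2~,&\qquad&
D_{zy}=\frac{M_{13}+iM_{23}+i\nu G_2}{\sqrt2}~.
\end{eqnarray}
Their determinant $P=D_{xy}D_{zz}-D_{xz}D_{zy}$ is even in $\nu$:
\begin{equation}
2P(\nu,k)=A\left(c_t^2k^2+M_{33}-\nu^2\right)-(M_{13}+iM_{23})^2-G_2^2\nu^2~.
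\label{P}
\end{equation}

For the Brinkman-Smith mode $A=\Omega^2n_1^2\ne0$. For the HPD, $M_{13}=0$ and
$M_{23}=\omega G_2/2\ne0$. If $A=0$ there, then $2P=G_2^2(\omega^2/4-\nu^2)$,
which does not vanish at any harmonic. So $P$ can vanish at a harmonic only when
$D_{xy}\ne0$, and for a given $|\nu|$ it does so at no more than one $k>0$.

Let $\nu_k=c_tk+2\omega+\Omega$. On functions containing only harmonics with
$|\nu|>\nu_k$, the operator ${\cal L}-k^2C$ is positive definite, because
$\nu^2-2\omega|\nu|-\Omega^2-c_t^2k^2>0$ there. Call a harmonic exceptional if
$|\nu|\le\nu_k$ and $P(\nu,k)=0$. We claim that in each class
\begin{equation}
\text{multiplicity of }k^2~\le~1+\text{number of exceptional harmonics}.
\label{mult}
\end{equation}

Let $\nu_-$ be the lowest harmonic of the class with $|\nu|\le\nu_k$. It suffices
to show that an eigenfunction vanishes if $x_{\nu_-}=0$ and $z_\nu=0$ at all
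exceptional harmonics. The harmonics below $\nu_-$ are coupled to the rest only
through $x_{\nu_-}$, so they vanish by positivity.

Suppose next that $y_{\nu-2\omega}=x_\nu=0$ for some $|\nu|\le\nu_k$. The first
and third equations \eqref{chain} form a homogeneous system for $(y_\nu,z_\nu)$
with determinant $P$. If $P\ne0$, both unknowns vanish. If $P=0$, then $z_\nu=0$
by assumption, and $y_\nu=0$ because $D_{xy}\ne0$. The second equation now gives
$x_{\nu+2\omega}=0$, since $\kappa k^2\ne0$. By induction only harmonics above
$\nu_k$ remain, and these vanish by positivity. This proves \eqref{mult}.

\subsection{Counting of the eigenvalues}

Take $K>2\omega/c_l$. We count eigenvalues with multiplicity, in both classes
together.

First, we bound the total number with $\lambda\le K^2$ from below. Put
$\uu=Z(\omega t){\bf v}$. The weight becomes ${\rm diag}(c_1^2,c_2^2,c_3^2)$,
with $c_1=c_l$ and $c_2=c_3=c_t$. Moreover
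\begin{equation}
\langle\uu,{\cal L}\uu\rangle\le(\|\dot\uu\|+\omega\|\uu\|)^2
\le(\|\dot{\bf v}\|+2\omega\|{\bf v}\|)^2~.
\end{equation}
If each $v_j$ contains only harmonics with $|\nu|\le c_j(K-2\omega/c_l)$, the
right side is at most $K^2\langle\uu,C\uu\rangle$. By the min-max principle the
number of eigenvalues is at least the dimension of this space, and hence at least
\begin{equation}
(2c_l+4c_t)K/\omega-7-8c_t/c_l~.
\end{equation}

Second, ${\cal L}$ is positive on harmonics with $|\nu|>2\omega+\Omega$. There
are therefore at most $15+6\Omega/\omega$ eigenvalues with $\lambda\le0$.

Third, by \eqref{mult} a degenerate positive eigenvalue has $j\ge1$ exceptional
harmonics with $\nu\ge0$, and its multiplicity is at most $1+2j\le3j$. Each
harmonic with $0\le\nu\le\nu_K$ is exceptional for at most one $k$. The
degenerate eigenvalues in $(0,K^2]$ thus contribute at most
$3c_tK/\omega+9+3\Omega/\omega$.

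Subtracting, the number of simple eigenvalues in $(0,K^2]$ is at least
\begin{equation}
\frac{2c_l+c_t}{\omega}\,(K-K_0)~,\qquad
K_0=\frac{(31+8c_t/c_l)\,\omega+9\Omega}{2c_l+c_t}~.
\label{count}
\end{equation}
So there are intervals of instability at arbitrarily large $k$, and at least one
has an end point at $k\le K_0$. This proves (ii). For $c_t^2=2c_l^2$ there are
growing modes with $k<(13\omega+3\Omega)/c_l$, so the instability does not rely
on arbitrarily short wavelengths.

The condition $\kappa\ne0$ is necessary. For $\kappa=0$ the quantity \eqref{N} is
conserved with $\w_\phi$ omitted. Then \eqref{main} holds without the term
$\omega^2a^2$, in a cell of any size.

\section{Magnon BEC with wall energy and field gradient}

Real walls orient the order parameter, and the condensate is usually held in a
field gradient. Let the cell now be any bounded axially symmetric region with
smooth boundary inside $r\le a$, and let $\omega_L(r,z)$ be continuous. We add
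the wall energy in the form used in the hydrostatic theory \cite{Thuneberg},
\begin{equation}
E_w=\oint dA\left[f(R,{\bf r})
+\sigma\,s_jR_{\alpha j}\partial_iR_{\alpha i}\right].
\end{equation}
Here ${\bf s}$ is the normal pointing into the liquid. The function $f$ is any
continuous function compatible with \eqref{symmetry}; it includes the surface
dipole and surface magnetic energies. The second term equals
$\frac12\sigma\int d^3r\,N$, where
\begin{equation}
N=\partial_iR_{\alpha j}\partial_jR_{\alpha i}-|\dv R|^2~,
\end{equation}
and this volume integral defines it for all $R$ in $H^1$. The number ${\cal N}$
is still conserved, and Eqs.~\eqref{square}--\eqref{W} hold with $E_w$ added to
$E$ and $W$.

\subsection{Gradient energy near the wall}

Define
\begin{equation}
v^2=\max\left\{c_l^2-|\sigma|~,~~
c_l^2-\tfrac13\kappa-\left|\sigma-\tfrac5{12}\kappa\right|\right\},
\label{vdef}
\end{equation}
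and assume $v^2>0$. For $\sigma=0$ one has $v=c_l$. The customary estimates
$\lambda_{G1}=2\lambda_{G2}$ and $\lambda_{SG}=4\lambda_{G2}$ of the hydrostatic
theory correspond to $\kappa=\sigma=c_l^2$, and give $v=c_l/\sqrt{12}$. We show
that for $0<v'<v$ the functional
\begin{equation}
{\cal G}[R]=\int d^3r\left(2F_\nabla+\sigma N-v'^2|\w|^2\right)
\end{equation}
is bounded below and weakly lower semicontinuous in $H^1$.

Take $\kappa'=0$ or $\kappa'=\kappa$, according to whether the first or the
second entry in \eqref{vdef} is larger. Put
$\sigma'=\sigma-\frac5{12}\kappa'$. The integrand is
\begin{eqnarray}
&&(v^2-v'^2)|\w|^2+(\kappa-\kappa')|\dv R|^2+|\sigma'|\left(|\w|^2\pm N\right)
\nonumber\\
&&\qquad+\tfrac16\kappa'\left(|\nabla R|^2+6|\dv R|^2+\tfrac52N\right),
\label{decomp}
\end{eqnarray}
where $\pm$ is the sign of $\sigma'$. Only the last two terms need attention.

For the third term, let $B$ be the matrix with columns ${\bf b}_j=R^T\w_j$. Then
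$|\w|^2=|B|^2$ and $N=\tr B^2-(\tr B)^2=-2\tr\cof B$, where $\cof B$ is the
matrix of cofactors. Clearly $|B|^2-N\ge0$.

For the other sign, extend ${\bf s}$ smoothly into the cell with $|{\bf s}|\le1$,
and put $Y=2(1-|{\bf s}|^2)+4{\bf s}{\bf s}^T$. In local axes with the third one
along ${\bf s}$,
\begin{eqnarray}
|B|^2+N+\tr(Y\cof B)&=&(1-|{\bf s}|^2)|B|^2
+|{\bf s}|^2\big[(B_{11}+B_{22}-B_{33})^2
\nonumber\\
&&+(B_{12}-B_{21})^2+(B_{13}+B_{31})^2+(B_{23}+B_{32})^2\big].
\end{eqnarray}
Since $\partial_i{\bf b}_j-\partial_j{\bf b}_i=-{\bf b}_i\times{\bf b}_j$, the
$k$th column of $\cof B$ is $-\varepsilon_{kij}\partial_i{\bf b}_j$. Integration
by parts turns $\int\tr(Y\cof B)$ into a bounded linear functional of $B$. The
boundary term contains $\varepsilon_{kij}s_ks_i$ and vanishes. As before, this
identity is bilinear in $R$ and extends to $H^1$. The third term of
\eqref{decomp} is thus a nonnegative quadratic form in $B$ plus a linear one.

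For the last term of \eqref{decomp}, treat each row of $R$ as an unconstrained
vector field ${\bf X}$. Its contribution to the bracket is
\begin{equation}
Q=|\curl{\bf X}|^2+7(\dv{\bf X})^2+\tfrac72N~.
\end{equation}
In the half-space $x_3>0$ take a tangential Fourier component $e^{iqx_1}$ with
$q>0$, and write $X_1=i\xi(x_3)$, $X_3=\zeta(x_3)$. Then
$N=2q\,{\rm Re}(\xi\bar\zeta)'$ and
$(\xi+\zeta)'-q(\xi+\zeta)=\dv{\bf X}-i(\curl{\bf X})_2$. Integrate the latter
equation against $e^{-qx_3}$ and apply the Cauchy-Schwarz inequality. This gives
\begin{eqnarray}
-\int N\,dx_3&\le&\tfrac q2|\xi(0)+\zeta(0)|^2
\le\tfrac14\left(\|\curl{\bf X}\|+\|\dv{\bf X}\|\right)^2
\nonumber\\
&\le&\tfrac27\left(\|\curl{\bf X}\|^2+7\|\dv{\bf X}\|^2\right).
\end{eqnarray}
So $\int Q\ge0$ in any half-space. A partition of unity and local flattening of
the wall then give G\aa rding's inequality in the cell: for each $\delta>0$ there
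is $C_\delta$ such that
$\int(Q+\delta|\nabla{\bf X}|^2+C_\delta|{\bf X}|^2)\ge0$. For a row of $R$ the
last term is constant.

The first term of \eqref{decomp} supplies the small multiple of $|\nabla R|^2$
needed here, and it also dominates the linear functional. Thus ${\cal G}$ is
bounded below. It is a sum of nonnegative quadratic forms, a linear form and a
constant. Since weak convergence of $R$ in $H^1$ implies weak convergence of $B$
in $L^2$, it is weakly lower semicontinuous.

\subsection{Existence and stability of the condensate}

Let $\omega a<v'<v$. We can write
\begin{equation}
W=\tfrac12{\cal G}
+\tfrac14\int d^3r\left(v'^2|\nabla R|^2-\omega^2|\partial_\phi R|^2\right)
+\int d^3r\,(V+\omega{\cal A}_\phi)+\oint dA\,f~.
\label{Wwall}
\end{equation}
The second term is a quadratic form equivalent to $\|\nabla R\|^2$. The last two
grow at most linearly with $\|\nabla R\|$. They are weakly continuous, because
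$H^1$ embeds compactly in $L^2$ of the cell and of its boundary.

Any minimizing sequence is therefore bounded, and a subsequence converges weakly
to a minimizer. Along it the two lower semicontinuous terms must each converge to
their values at the limit. Convergence of the second term makes the convergence
strong in $H^1$.

Hence minimizers exist, and each gives a weak solution $g_{-\omega t}R$. By
\eqref{square}, a state whose $E-\omega{\cal N}$ is close to the minimum is close
in $H^1\times L^2$ to the set of minimizers. Since $E-\omega{\cal N}$ is
continuous and conserved, solutions that start near this set stay near it.

It remains to check that the minimizers move. Suppose that one of them is static,
so that $\et\equiv0$. Multiply it from the left by a rotation through $\pi$ about
$\hat{\bf x}$. This leaves $F_\nabla$ and $N$ unchanged and gives $\et=-2\z$.
Use $0\le F_{\rm so}\le\frac56\Omega^2$ in \eqref{W0}. Then $W$ decreases, which
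is a contradiction, as soon as
\begin{equation}
2\omega(\omega-\bar\omega_L)>\frac56\,\Omega^2
+\frac{\Sigma}{\cal V}\,(\max f-\min f)~.
\label{nonstatic}
\end{equation}
Here $\bar\omega_L$ is the volume average of the Larmor frequency and $\Sigma$ is
the area of the wall. This proves (iii). Condition \eqref{nonstatic} is only
sufficient, as the HPD with small $\Delta$ shows. With wall energy the minimizer
is in general a texture, which precesses rigidly.

\section{Discussion}

The three stability conditions of Ref.~\cite{primer} all hold for the HPD in a
cell with $\omega a<c_l$, in any magnetic field. The compressibility is positive
by \eqref{EOS}, the stiffness is positive by \eqref{main}, and parametric decay
is excluded by \eqref{stab}. The physical reason is that magnons which leave the
condensate must pass both their energy and their angular momentum to spin waves.
These waves must on average have the angular phase velocity $\omega$. In a narrow
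cell every nonuniform wave is faster than that.

This makes the radius of the cell a parameter that can remove catastrophic
relaxation altogether. With $c_\parallel=16$~m/s and
$1-c_\perp^2/c_\parallel^2=1/4$, the values used in Ref.~\cite{SF} for 20~bar,
one has $c_l\approx11$~m/s. The critical radius is about $4~\mu$m at
$\omega/2\pi=460$~kHz and $40~\mu$m at 46~kHz. The sufficient bound that includes
the surface gradient energy is about $1~\mu$m and $11~\mu$m, respectively. Cells
of millimeter size are far outside these limits. Capillaries along the field can
satisfy them, most easily in low fields, where expansions in
$\Omega^2/\omega_L^2$ do not apply.

The results are statements about the classical dissipationless equations with
exact axial symmetry. Wall roughness, thermal or surface-bound quasiparticles,
and coupling to the NMR circuit will still limit the lifetime. The criterion
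\eqref{criterion} is sharp for energetic stability. We have not determined the
radius, at or above $c_l/\omega$, at which exponentially growing modes first
appear, and we do not claim that the velocity $v$ is optimal for $\sigma\ne0$.
The bulk result proves that growing modes exist but does not give their
increments. In high fields those are given to leading order in Ref.~\cite{SF}.

\end{document}
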